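\documentclass[aps,prb,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\Heff}{H_{\mathrm{eff}}}
\newcommand{\Hcas}{H_{\mathrm{CAS}}}

\begin{document}
\title{Exact static downfolding for quantum-centric supercomputing without an active-space gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We introduce energy-filtered downfolding (EFDF), which folds all of the correlation outside an active space into a static Hermitian Hamiltonian for sample-based quantum diagonalization (SQD). For finite-range interactions, we prove that this Hamiltonian reproduces the full configuration interaction spectrum exactly in a fixed window above the ground state. The external orbitals must be gapped, and their coupling per orbital must lie below a threshold that is independent of system size. The active space may be degenerate, gapless, or strongly correlated. The effective Hamiltonian is quasi-local and size-consistent. It can be built classically from small patches, in linear time for fixed accuracy per orbital and in quasi-polynomial time for fixed total accuracy. EFDF-SQD thus removes the active-space error while using the qubits and circuit ansatz of bare active-space SQD. We also give a dissociated dimer whose singlet--triplet gap is exact in EFDF and cannot be improved by any spin-free one-body downfolding. All results are analytical.
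\end{abstract}

\maketitle

\section{Introduction}

Present quantum processors can represent only a fraction of the orbitals needed for quantitative electronic structure. Quantum-centric supercomputing therefore gives the device a narrow task and leaves the rest to classical machines. In sample-based quantum diagonalization (SQD)~\cite{Kanno,Robledo}, an ansatz circuit~\cite{Motta} proposes determinants, and a classical computer diagonalizes the Hamiltonian in their span. The sampling error of such methods is increasingly well understood~\cite{Rajakumar,Ahn}. However, when the circuit covers only a complete active space (CAS), more sampling cannot restore the correlation of the omitted orbitals.

Downfolding addresses this error by changing the active-space Hamiltonian. Examples include canonical transformation theory~\cite{Yanai}, the driven similarity renormalization group~\cite{Evangelista}, double unitary coupled cluster~\cite{Bauman}, and schemes based on the random phase approximation~\cite{Verzijl}. Tran and Tran~\cite{Tran} recently combined SQD with one-body downfolding (OBDF)~\cite{Le,Vo}, which adds a perturbative one-body potential at no quantum cost. They found lower errors than CAS-SQD for H$_6$ and N$_2$, but the gain faded toward dissociation. In their practical forms, all of these methods rely on truncations without a general error bound. Low~\cite{Low} simulates exactly downfolded dynamics, but does so with quantum queries to the eliminated blocks.

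For a single small molecule, exact effective Hamiltonians have long been known to exist, including intermediate Hamiltonians that reproduce only the lowest levels~\cite{Malrieu}. The difficulty is to obtain one that is local, without solving the full problem, when the total coupling grows with the number $n$ of orbitals. The closest rigorous result is that of Bravyi, DiVincenzo, and Loss~\cite{BDL} for spin lattices, which builds on Ref.~\cite{DFFR}. At order $m$ in a coupling $g$, their Schrieffer--Wolff Hamiltonian has a ground-state energy error of at most $c_m n g^{m+1}$, for $g$ below an $m$-dependent threshold. They note that the local transformation has no definition beyond perturbation theory. Optimal truncation of such expansions leaves a remainder that is almost exponentially small in the inverse coupling, but still extensive~\cite{ADHH}. Neither bound can be sent to zero at fixed $g$. Extrapolation can reduce the error within noncritical phases~\cite{Harley}, and quasi-adiabatic continuation~\cite{HastingsWen} needs a gap in the full many-body spectrum.

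In this work, we construct a quasi-local downfolded Hamiltonian whose low-energy error is zero at fixed coupling, for every $n$ and without any active-space gap. We first filter the external annihilation operators in energy, so that they annihilate all low-lying eigenstates exactly. We then show that any family of quasi-local annihilators close enough to the bare ones can be turned into the bare ones by a convergent sequence of local rotations. Energy filters are a known tool~\cite{HastingsWen,Ding}, as are iterations of the Kolmogorov--Arnold--Moser type for gapped Hamiltonians~\cite{BHM,DRS}. To our knowledge, the iteration on annihilators and the resulting theorem are new. This iteration contains no energy denominators, which is why strong correlation does not affect it. We call the method energy-filtered downfolding (EFDF). It is a weak-coupling result, and we discuss its limitations in Sec.~\ref{sec:concl}.

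\section{Theory}

\subsection{Sample-based quantum diagonalization in an active space}

Consider $n$ localized orthonormal spin orbitals, with spin partners sharing a center. Let $B(x,s)$ be the set of spin orbitals within distance $s$ of $x$. We assume that, for some $\kappa,d\ge1$,
\begin{equation}
|B(x,s)|\le\nu(s):=\kappa s^d\qquad(s\ge1).
\end{equation}
An operator is supported in a set if it is a polynomial in the fermion operators of that set. An even operator commutes with every operator of disjoint support.

The spatial orbitals are divided into core, active, and virtual ones. Indices $a,b$ label external (core or virtual) spin orbitals. The operator $c_a$ removes an electron if $a$ is virtual and removes a hole if $a$ is core. Then $P=\prod_ac_ac_a^\dagger$ projects onto the CAS, which we identify with the active Fock space. With a chemical potential included, we write
\begin{equation}
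H=H_0+V,\qquad H_0=\Hcas+\sum_{ab}f_{ab}\,c_a^\dagger c_b,\qquad PVP=0 .
\end{equation}
Here $\Hcas$ involves only active orbitals, and $V$ collects all remaining terms. We make two assumptions.
\begin{enumerate}
\item[(A1)] The Hermitian matrix $f$ has its spectrum in $[\Delta,\Delta']$, with $\Delta>0$.
\item[(A2)] $H_0=\sum_xh_x$ and $V=\sum_xV_x$, where $h_x$ and $V_x$ are Hermitian, conserve the electron number, and are supported in $B(x,1)$. Moreover, $\|h_x\|\le J$ and $\|V_x\|\le g$, with $0<g\le J$.
\end{enumerate}
The interaction range is the unit of length. Nothing is assumed about the spectrum of $\Hcas$, and $J$ may exceed $\Delta$.

Let $E_0$ be the lowest eigenvalue of $H$ on Fock space, and fix $0\le\Omega<\Delta$. Our target is the subspace
\begin{equation}
\mathcal L=\mathrm{span}\{\text{eigenvectors of }H\text{ with energy}\le E_0+\Omega\}.
\end{equation}
It contains the $N$-electron ground state when the chemical potential selects $N$ electrons. Below, $C$ and $\gamma$ denote positive constants that depend only on $\kappa,d,J,\Delta,\Delta'$, and $\Omega$.

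In SQD, the measured bitstrings define a set $\mathcal S$ of active determinants, and the output is the lowest eigenvalue of a Hamiltonian restricted to their span. CAS-SQD uses $\Hcas$. An ansatz circuit never implements this Hamiltonian, so we are free to replace it by any operator whose matrix elements can be computed classically.

\subsection{Energy-filtered annihilation operators}

We use a standard form of the Lieb--Robinson bound~\cite{LR,HHKL}. Its proof is included to fix the constants.

\begin{lemma}\label{lem:LR}
Let $K=\sum_xK_x$, where $K_x$ is Hermitian, even, supported in $B(x,\rho)$ with $\rho\ge1$, and $\|K_x\|\le J_K$. Let $O$ be supported in $B(z,s)$. For an integer $m\ge1$, let $O_m(t)$ be its Heisenberg evolution under the terms with $x\in B(z,s+(2m-1)\rho)$. Then $O_m(t)$ is supported in $B(z,s+2m\rho)$, and
\begin{equation}
\|e^{iKt}Oe^{-iKt}-O_m(t)\|\le\|O\|\Big(1+\frac s\rho\Big)^{d}\sum_{l>m}\frac{\theta^l}{l!},\qquad\theta=2J_K\nu(2\rho)|t| .
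\end{equation}
The sum is at most $e^{e\theta-m}$, and at most $2\theta^{m+1}$ if $\theta\le1$.
\end{lemma}

\begin{proof}
Take $t\ge0$, the other sign being identical, and put $\Gamma_y(u)=\|[K_y,O_m(u)]\|$. By Duhamel's formula, the error is at most the sum of $\int_0^t\Gamma_y(u)\,du$ over the omitted $y$. The Jacobi identity gives
\[
\Gamma_y(u)\le\Gamma_y(0)+2J_K\sum_{y'\in B(y,2\rho)}\int_0^u\Gamma_{y'}(u')\,du' .
\]
Here $\Gamma_y(0)\le2J_K\|O\|$, and $\Gamma_y(0)=0$ outside $B(z,s+\rho)$. Iteration produces chains that start in $B(z,s+\rho)$ and make $l$ steps of length at most $2\rho$. There are at most $\nu(s+\rho)\nu(2\rho)^l$ such chains. Each contributes at most $\|O\|(2J_Kt)^{l+1}/(l+1)!$ to the error, and reaching an omitted $y$ requires $l\ge m$. Finally, $\nu(s+\rho)/\nu(2\rho)\le(1+s/\rho)^d$.
\end{proof}

An \emph{$(\epsilon,r)$-family} for a subspace $\mathcal K$ consists of odd operators $q_a$ and $q_{a,j}$, for every external $a$ and every integer $j\ge1$, such that $q_{a,j}$ is supported in $B(a,rj^2)$ and
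\begin{equation}
q_a\mathcal K=0,\qquad\|q_a-c_a\|\le\epsilon,\qquad\|q_a-q_{a,j}\|\le\epsilon^{2j}.
\label{eq:family}
\end{equation}

To build a first family, choose a smooth function $\chi(\omega)=\int w(t)e^{-i\omega t}dt$ with
\begin{equation}
\chi=0\ \text{on }(-\infty,\Omega],\qquad\chi=1\ \text{on }[\Delta,\Delta'],\qquad|w(t)|\le Ce^{-\gamma\sqrt{|t|}} .
\end{equation}
For example, put $\eta=(\Delta-\Omega)/2$ and convolve the indicator of $[\Delta-\eta,\Delta'+\eta]$ with the standard bump $e^{-1/(1-\omega^2/\eta^2)}$ on $(-\eta,\eta)$, normalized to unit integral. Define
\begin{equation}
q_a=\int w(t)\,e^{iHt}c_ae^{-iHt}dt,\qquad
\langle\alpha|q_a|\beta\rangle=\chi(E_\beta-E_\alpha)\langle\alpha|c_a|\beta\rangle ,
\label{eq:filter}
\end{equation}
where $\alpha,\beta$ label eigenstates of $H$.

\begin{lemma}\label{lem:start}
There is a constant $C_1$ such that, if $\epsilon_0:=C_1g\le1/2$, the operators \eqref{eq:filter} extend to an $(\epsilon_0,r_0)$-family for $\mathcal L$ with $2\le r_0\le C\ln^2(1/\epsilon_0)$. Each $q_{a,j}$ depends only on terms of $H$ inside $B(a,r_0j^2)$.
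\end{lemma}

\begin{proof}
If $|\beta\rangle\in\mathcal L$, then $E_\beta-E_\alpha\le\Omega$ for every $\alpha$. Hence $q_a\mathcal L=0$.

Under $H_0$, the operator $c_a$ evolves into $c_a^0(t)=\sum_b(e^{-ift})_{ab}c_b$. Since $\chi(f)=1$, we have $\int w(t)c_a^0(t)\,dt=c_a$. Lemma~\ref{lem:LR} gives
\[
\|[V_x,c_a^0(t)]\|\le Cg\min\{1,e^{C|t|-\mathrm{dist}(a,x)/2}\},
\]
and summing over $x$ gives $\|[V,c_a^0(t)]\|\le Cg(1+|t|)^d$. By Duhamel's formula,
\[
\|q_a-c_a\|\le Cg\int|w(t)|(1+|t|)^{d+1}dt=:C_1g .
\]

For $s\ge2$, replace the evolution in Eq.~\eqref{eq:filter} by the truncated one of Lemma~\ref{lem:LR}, with $m=\lfloor s/2\rfloor$. The result is supported in $B(a,s)$ and differs from $q_a$ by at most $\int|w(t)|\min\{2,e^{C|t|-m}\}\,dt$. Splitting the integral at $C|t|=m/2$ bounds it by $C_2e^{-\gamma_2\sqrt s}$, for constants $C_2\ge1$ and $\gamma_2>0$. Put $r_0=\max\{2,\gamma_2^{-2}\ln^2(C_2/\epsilon_0^2)\}$, and let $q_{a,j}$ be the truncation at $s=r_0j^2$. Its error is at most $C_2(\epsilon_0^2/C_2)^j\le\epsilon_0^{2j}$.
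\end{proof}

\subsection{Rotation onto the active space}

The $q_a$ need not obey the canonical anticommutation relations, so in general no unitary maps them to the $c_a$. However, any combination $\sum_bY_bq_b$ with operator coefficients annihilates the same subspace. This freedom allows a local rotation to reduce the error from order $\epsilon$ to order $\epsilon^2$.

Fix an ordering of the external spatial orbitals. Let $M$ be a set of external spin orbitals that contains the spin partner of each of its members. Put $P_M=\prod_{b\in M}c_bc_b^\dagger$. Let $P_{M,<b}$ be the same product restricted to spatial orbitals that precede the one carrying $b$. Let $N_b$ count the excitations of both spins on the spatial orbital of $b$. Then
\begin{equation}
1-P_M=\sum_{b\in M}Y_b^Mc_b,\qquad Y_b^M:=P_{M,<b}\,c_b^\dagger(1+N_b)^{-1},\qquad\|Y_b^M\|\le1 .
\label{eq:resolution}
\end{equation}
Indeed, the spin sum of $c_b^\dagger(1+N_b)^{-1}c_b$ projects onto $N_b\ge1$. The identity therefore sorts configurations by their first excited orbital in $M$.

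Given an $(\epsilon,r)$-family, let $M_b$ be the set of external spin orbitals in $B(b,r)$, and define
\begin{equation}
X_b=q_{b,1}-c_b,\qquad T_b=Y_b^{M_b}X_bP_{M_b},\qquad A_b=T_b^\dagger-T_b,\qquad A=\sum_bA_b .
\label{eq:generator}
\end{equation}
For $\epsilon\le1$ we have $\|X_b\|\le2\epsilon$. Each $A_b$ is even, anti-Hermitian, supported in $B(b,r)$, and has norm at most $4\epsilon$.

\begin{lemma}\label{lem:step}
Let $r\ge1$, $\nu=\nu(2r)$, and $\epsilon\le(8\nu)^{-4}$. An $(\epsilon,r)$-family for $\mathcal K$ yields an $(\epsilon^{3/2},16r)$-family for $e^{-A}\mathcal K$.
\end{lemma}

\begin{proof}
Fix $a$. Let $M$ be the set of external spin orbitals in $B(a,2r)$, and write $Y_b=Y_b^M$. Define
\begin{equation}
Z_a=c_a\sum_{b\in M}Y_bX_b,\qquad D_a=Z_a-[A,c_a].
\end{equation}
Only the $A_b$ with $b\in M_a$ contribute to the commutator. Thus $D_a$ is odd and supported in $B(a,3r)$, and $\|D_a\|\le2\nu\epsilon+8\nu\epsilon=10\nu\epsilon\le1$.

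\emph{Step 1: $D_aP_M=0$.} For $b\in M_a$ we have $T_b^\dagger P_M=0$. Since also $c_aP_M=0$,
\[
[A,c_a]P_M=c_a\sum_{b\in M_a}T_bP_M .
\]
We compare this with $Z_aP_M$ term by term.

If $b\in M_a$, then $M_b\subset M$. The factors of $P_{M,<b}$ outside $M_b$ commute with $Y_b^{M_b}X_b$ and are absorbed by $P_M$. Hence $Y_bX_bP_M=T_bP_M$.

If $b\in M\setminus M_a$, then $a$ lies outside the support of the even operator $c_b^\dagger(1+N_b)^{-1}X_b$. When $a$ precedes $b$, we have $c_aP_{M,<b}=0$. Otherwise $c_a$ commutes with $Y_bX_b$ and annihilates $P_M$. In both cases $c_aY_bX_bP_M=0$. This proves $Z_aP_M=[A,c_a]P_M$.

\emph{Step 2: new annihilators.} Put
\begin{equation}
\tilde q_a=(c_a-D_a)\sum_{b\in M}Y_bq_b,\qquad q_a'=e^{-A}\tilde q_ae^{A}.
\label{eq:update}
\end{equation}
Then $q_a'$ is odd and annihilates $e^{-A}\mathcal K$ exactly. By Eq.~\eqref{eq:resolution}, $\sum_{b\in M}Y_bq_b=1-P_M+F$, where $F=\sum_{b\in M}Y_b(q_b-c_b)$. Equation~\eqref{eq:family} gives $\|F\|\le\nu\epsilon$ and $\|c_aF-Z_a\|\le\nu\epsilon^2$. By Step 1, $(c_a-D_a)P_M=0$, so
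\begin{equation}
\tilde q_a=c_a-D_a+c_aF-D_aF=c_a+[A,c_a]+(c_aF-Z_a)-D_aF .
\end{equation}
The last two terms have total norm at most $11\nu^2\epsilon^2$.

There are at most $\nu$ nonzero commutators $[A_b,c_a]$. Each has norm at most $8\epsilon$ and overlaps at most $\nu$ terms of $A$. Therefore
\[
\|e^Ac_ae^{-A}-c_a-[A,c_a]\|\le\tfrac12\|[A,[A,c_a]]\|\le32\nu^2\epsilon^2 .
\]
Using $\nu^2\epsilon^{1/2}\le1/64$, we obtain
\[
\|q_a'-c_a\|=\|\tilde q_a-e^Ac_ae^{-A}\|\le43\nu^2\epsilon^2\le\epsilon^{3/2}.
\]

\emph{Step 3: local approximations.} Define $\tilde q_{a,j}$ by replacing $q_b$ with $q_{b,2j}$ in $\tilde q_a$. It is supported in $B(a,6rj^2)$ and differs from $\tilde q_a$ by at most $2\nu\epsilon^{4j}$. In particular, $\|\tilde q_{a,j}\|\le2$.

Let $q_{a,j}'$ be its truncated evolution from Lemma~\ref{lem:LR}, with $K=iA$, $t=1$, $\rho=r$, and $m=5j-1$. The support has radius at most $6rj^2+10rj\le16rj^2$. We have $\theta=8\nu\epsilon\le\epsilon^{3/4}$ and $1+6j^2\le7^j$, so
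\[
\|q_a'-q_{a,j}'\|\le2\nu\epsilon^{4j}+4\cdot7^{dj}\epsilon^{15j/4}
=\big[2\nu\epsilon^j+4(7^d\epsilon^{3/4})^j\big]\epsilon^{3j}\le\epsilon^{3j}.
\]
The last inequality holds because $2\nu\epsilon\le1/2$ and, as $\nu\ge2^d$, $\epsilon^{3/4}\le8^{-d-3}$. This is the third condition in Eq.~\eqref{eq:family} for $\epsilon^{3/2}$.
\end{proof}

\subsection{EFDF-SQD framework}

We start from Lemma~\ref{lem:start} and iterate Lemma~\ref{lem:step}, with
\begin{equation}
\epsilon_k=\epsilon_0^{(3/2)^k},\qquad r_k=16^kr_0,\qquad\nu_k=\nu(2r_k).
\end{equation}
Since $r_0\le C\ln^2(1/\epsilon_0)$, there is a constant $g_0>0$ such that, for all $g\le g_0$,
\begin{equation}
\epsilon_0\le\min\{(8\nu_0)^{-4},\,16^{-8d}\}.
\label{eq:threshold}
\end{equation}
Then $\epsilon_{k+1}\le16^{-4d}\epsilon_k$, while $\nu_{k+1}=16^d\nu_k$. Hence $\epsilon_k\le(8\nu_k)^{-4}$ for every $k$, and the iteration can be continued indefinitely. Let $A^{(k)}$ be the generator \eqref{eq:generator} at step $k$. The bounds $\|A^{(k)}\|\le4n\epsilon_k$ are summable, so the unitary
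\begin{equation}
U=\lim_{k\to\infty}U_k,\qquad U_k=e^{A^{(0)}}\cdots e^{A^{(k-1)}},
\end{equation}
exists. With $H_x=h_x+V_x$, the EFDF Hamiltonian on the active space is
\begin{equation}
\Heff=PU^\dagger HUP=\Hcas+\sum_xv_x,\qquad v_x=P(U^\dagger H_xU-H_x)P .
\label{eq:heff}
\end{equation}

\begin{theorem}
Assume (A1), (A2), and $g\le g_0$, where $g_0>0$ depends only on $\kappa,d,J,\Delta,\Delta'$, and $\Omega$. Then the following hold for every $n$.
\begin{enumerate}
\item[(i)] \emph{Exactness.} $H$ and $\Heff$ have the same eigenvalues in $(-\infty,E_0+\Omega]$, with the same multiplicities. The unitary $U$ maps the corresponding eigenvectors of $\Heff$ to those of $H$.
\item[(ii)] \emph{Locality.} If $O$ is supported in $B(x,1)$, then $\|U^\dagger OU-O\|\le Cg^{3/4}\|O\|$. For every $R\ge1$, there is an operator $O_R$ supported in $B(x,R)$ with
\[
\|U^\dagger OU-O_R\|\le\|O\|\,e^{-\gamma R^{1/7}}.
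\]
In particular, $v_x$ is within $2Je^{-\gamma R^{1/7}}$ of a Hermitian operator $v_{x,R}$ on the active orbitals of $B(x,R)$.
\item[(iii)] \emph{Classical cost.} The operator $v_{x,R}$ is computed from the terms of $H$ inside $B(x,R)$, using $e^{O(R^d)}$ arithmetic operations.
\item[(iv)] \emph{Symmetry and size consistency.} The operators $U$, $v_x$, and $v_{x,R}$ conserve the electron number. They are invariant under spin rotations if every $H_x$ is. For infinitely separated fragments treated with the same $\chi$, $r_0$, and orbital orderings, $\Heff$ is additive.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The $k$th family annihilates $U_k^\dagger\mathcal L$. Hence $\|c_aU_k^\dagger\Psi\|\le\epsilon_k\|\Psi\|$ for all $\Psi\in\mathcal L$ and all $a$. In the limit, $U^\dagger\mathcal L$ lies in the range of $P$. This subspace is invariant under $U^\dagger HU$, so $\Heff$ coincides with $U^\dagger HU$ on it. If a unit vector $\phi$ in the CAS is orthogonal to $U^\dagger\mathcal L$, then $U\phi\perp\mathcal L$, and so $\langle\phi|\Heff|\phi\rangle>E_0+\Omega$. Thus $\Heff$ has no further eigenvalues in the window.

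(ii) Fix $k$. Conjugate $O$ successively by $e^{A^{(0)}},\dots,e^{A^{(k-1)}}$, truncating step $i$ as in Lemma~\ref{lem:LR} with $m=2^{k-i}$. Call the result $O^{(k)}$. It has norm $\|O\|$, and its support has radius at most
\[
1+\sum_{i<k}2^{k-i+1}r_i\le1+\tfrac27r_k\le r_k .
\]
At step $i$ we have $\theta\le\epsilon_i^{3/4}$, so $\theta^{m+1}\le\epsilon_k^{3/4}$. The truncation error of that step is at most $2\nu_k\epsilon_k^{3/4}\|O\|\le\epsilon_k^{1/2}\|O\|$.

For $i\ge k$, at most $\nu_i$ terms of $A^{(i)}$ overlap $O^{(k)}$. Hence
\[
\|[e^{A^{(i)}},O^{(k)}]\|\le\|[A^{(i)},O^{(k)}]\|\le8\nu_i\epsilon_i\|O\|\le\epsilon_i^{3/4}\|O\| .
\]
Together, these remaining factors change $O^{(k)}$ by at most $2\epsilon_k^{3/4}\|O\|$. Taking $k=0$ proves the first claim. For general $k$, we use $k+1\le\nu_k\le\epsilon_k^{-1/4}$ to obtain
\[
\|U^\dagger OU-O^{(k)}\|\le(k+1)\epsilon_k^{1/2}\|O\|\le\epsilon_k^{1/4}\|O\| .
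\]
Since $3/2>16^{1/7}$ and $\ln(1/\epsilon_0)\ge\gamma\sqrt{r_0}$, we have $\ln(1/\epsilon_k)\ge\gamma r_k^{1/7}$. Set $O_R=O^{(k)}$ for the largest $k$ with $r_k\le R$, or for $k=0$ if there is none. Then $R<16r_k$, which gives the stated decay.

Finally, put $v_{x,R}=P[(H_x)_R-H_x]P$. Compression by $P$ replaces each external monomial by its vacuum expectation value. It increases neither the support nor the norm.

(iii) The generators involve only the approximations $q_{b,1}$. In Step 3 of Lemma~\ref{lem:step}, $q_{a,j}'$ is built from operators $q_{b,1}$ and $q_{b,2j}$ whose balls lie inside $B(a,16rj^2)$. Hence everything needed for $O^{(k)}$ lies in $B(x,r_k)$. This involves $k$ levels, at most $\nu(r_k)$ centers, and $j\in\{1,2,4,\dots,2^k\}$. At level zero, each operator follows from the second form of Eq.~\eqref{eq:filter} by diagonalizing a patch Hamiltonian. The total work is a number of dense matrix operations polynomial in $R$, in dimension at most $2^{\nu(R)}$.

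(iv) The initial $q_{a,j}$ transform like $c_a$ under the symmetries in question. The spin sums of $Y_bX_b$, $Y_bq_{b,2j}$, and $T_b$ are then invariant. Every ball contains both spin partners or neither, so the truncated generators are invariant too. Thus $q_{a,j}'$ again transforms like $c_a$, and the symmetry claim follows by induction. For infinitely separated fragments, each ball lies in one fragment. Then $U$ factorizes, and Eq.~\eqref{eq:heff} is additive.
\end{proof}

For a total tolerance $0<\delta\le nJ$, choose $R=\max\{1,[\gamma^{-1}\ln(2nJ/\delta)]^7\}$ and define
\begin{equation}
H_\delta=\Hcas+\sum_xv_{x,R},\qquad\text{so that}\qquad\|H_\delta-\Heff\|\le\delta .
\end{equation}
Building $H_\delta$ costs $n\exp[O(\ln^{7d}(2nJ/\delta))]$ operations. This is linear in $n$ at fixed $\delta/n$ and quasi-polynomial at fixed $\delta$. No reference wave function or active-space density matrix is required. Up to fermionic signs, each matrix element between determinants is a sum of $O(n)$ table entries. EFDF-SQD is SQD with $H_\delta$ in the classical diagonalization.

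\begin{corollary}
Under the assumptions of the theorem, suppose that the full configuration interaction (FCI) ground-state energy $E_{\mathrm{FCI}}$ for $N$ electrons is at most $E_0+\Omega$. Let $\psi$ be a normalized ground state of $\Heff$ in that sector. Let $\mathcal S$ be any set of active determinants in the sector, and let $p<1$ be the weight of $\psi$ outside $\mathcal S$. Then
\begin{equation}
-\delta\le E_{\text{EFDF-SQD}}-E_{\mathrm{FCI}}\le\delta+Wp ,
\label{eq:sqd}
\end{equation}
where $W\le4nJ$ is the spectral width of $\Heff$.
\end{corollary}

\begin{proof}
By (i) and (iv), $G=\Heff-E_{\mathrm{FCI}}$ is nonnegative on the sector, which gives the lower bound. The upper bound is the usual SQD estimate (see, e.g., Ref.~\cite{Ahn}). Write $\psi=\phi+\xi$, where $\phi$ is the part on $\mathcal S$. Since $G\psi=0$,
\[
\langle\phi|G|\phi\rangle=\langle\xi|G|\xi\rangle\le W\big(\|\xi\|^2-|\langle\psi|\xi\rangle|^2\big)=Wp(1-p).
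\]
Divide by $\|\phi\|^2=1-p$ and use $\|H_\delta-\Heff\|\le\delta$.
\end{proof}

The reference energy in Eq.~\eqref{eq:sqd} is that of all $n$ spin orbitals, although only the active ones are sampled. The lower bound holds for every $\mathcal S$, including sets obtained from a noisy device.

\section{Analytical demonstration}

\subsection{Dissociated dimer}

We first compare EFDF with one-body downfolding in the dissociation limit. Take two active spatial orbitals with no hopping and with repulsion $u>0$. Add one core orbital $\mathrm c$ and one virtual orbital $\mathrm v$, with $f=\Delta\,\mathbb I$. The active spin $\bm S$ polarizes the external pair through a two-body interaction:
\begin{equation}
\Hcas=\frac u2\sum_{i=1}^2(n_i-1)^2,\qquad
V=\lambda\,\bm S\cdot(\bm t^\dagger+\bm t),\qquad
\bm t^\dagger=\frac1{\sqrt2}\sum_{\sigma\sigma'}a^\dagger_{\mathrm v\sigma}\bm\tau_{\sigma\sigma'}a_{\mathrm c\sigma'} .
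\end{equation}
Here $n_i$ are the active occupations, $a^\dagger$ and $a$ are electron operators, and $\bm\tau$ are the Pauli matrices. Let $\Omega>0$, and choose $\lambda\ne0$ so that $\|V\|\le\min\{\Omega,g_0\}$. We consider the lowest singlet and triplet energies, $E_{\rm S}$ and $E_{\rm T}$, for four electrons.

The active electron number and $\bm S^2$ are conserved. On a two-electron active singlet, $V$ vanishes and the lowest energy is zero. Every other sector of total singlets has an external excitation, and so has energy at least $\Delta-\|V\|>0$. Hence $E_{\rm S}=0$.

A CAS triplet $|T\rangle$ has zero energy under $H_0$. The vector $V|T\rangle$ has norm $\sqrt2|\lambda|$ and mean energy $2\Delta$. The variational principle in the span of these two vectors gives
\begin{equation}
E_{\rm S}-E_{\rm T}\ge\sqrt{\Delta^2+2\lambda^2}-\Delta>0 .
\end{equation}

The bare CAS gives a gap of zero. Now add any spin-free one-body potential and any constant to $\Hcas$. The triplet remains an eigenstate, and the singlet with one electron per orbital has the same mean energy. Therefore $E_{\rm S}-E_{\rm T}\le0$ for every such Hamiltonian. No potential of this form, however its amplitudes are obtained, removes any of the CAS error in the gap.

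In contrast, $E_0\ge-\|V\|\ge-\Omega$, so both levels lie in the EFDF window. By parts (i) and (iv) of the theorem, $\Heff$ reproduces them exactly, with the correct spin labels, on the same four qubits.

\subsection{Intruder states and the size of the window}

The relation to perturbative downfolding is simplest when $f$ is diagonal. Then $[H,c_a]=-f_{aa}c_a+[V,c_a]$, and Eq.~\eqref{eq:filter} gives
\begin{equation}
\langle\alpha|q_a-c_a|\beta\rangle=\frac{1-\chi(E_\beta-E_\alpha)}{f_{aa}+E_\alpha-E_\beta}\,\langle\alpha|[c_a,V]|\beta\rangle ,
\end{equation}
with the value zero where the denominator vanishes. This resembles a regularized perturbative amplitude~\cite{Evangelista}. The numerator removes resonances, but it equals one whenever $|\beta\rangle\in\mathcal L$. The regularization therefore introduces no bias in the target states.

Some restriction to a window is unavoidable. Take one active and one virtual orbital, both at energy $\Delta$, joined by a hopping $\lambda\ne0$. Every one-electron eigenstate has virtual occupation $1/2$. A number-conserving unitary that made the whole CAS invariant would thus change the virtual occupation operator by at least $1/2$ in norm. As $\lambda\to0$, this is incompatible with the first bound in (ii).

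The condition $\Omega<\Delta$ is also sharp. With no active orbitals, $V=0$, and $f=\Delta\,\mathbb I$, the Hamiltonian has a level at $E_0+\Delta$, while the CAS is one-dimensional.

As a consistency check, take no active orbitals and $V\ne0$. Part (i) then forces $\dim\mathcal L=1$, so $H$ has a gap larger than $\Omega$. This recovers, in our setting, the known stability of the free-fermion gap~\cite{Hastings,DRSalm}.

\section{Conclusion and outlook}\label{sec:concl}

We have shown that weakly coupled, gapped external orbitals can be eliminated exactly from the low-energy problem of a finite-range fermionic Hamiltonian. The result is a static, Hermitian, quasi-local operator on the active space, and the allowed coupling does not decrease with system size. EFDF-SQD keeps the qubit count and circuit ansatz of OBDF-SQD. Its downfolding error can be made arbitrarily small by classical work alone, including when the active space is strongly correlated. The extensive remainder of earlier Schrieffer--Wolff bounds is absent.

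The result has four main limitations. First, the threshold implied by Eq.~\eqref{eq:threshold} is very small, and the patches required by the proof are very large. We report no numerical tests and do not claim that H$_6$ or N$_2$ in the cc-pVDZ basis meets the threshold. Second, uniformity in $n$ is proved only for finite-range interactions. A fixed molecule in a finite basis satisfies (A2) with its diameter as the range, but the constants then depend on the molecule. Third, $\Heff$ contains many-body terms. They do not change an ansatz-based sampling circuit, but they would increase the cost of algorithms that measure or simulate the Hamiltonian on the device. Fourth, as in any SQD calculation, the circuit must sample well enough to make $p$ small, and we give no guarantee of this.

Two extensions would bring the method closer to applications. Lemma~\ref{lem:step} uses only a family of annihilators and does not refer to the Hamiltonian, so it may be possible to replace the initial filter by one adapted to a correlated treatment of the external space. It also remains open whether a comparable theorem holds uniformly in system size for unscreened Coulomb interactions, as needed for \emph{ab initio} solids.

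\end{document}
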